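\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathscr{C}}
\newcommand{\E}{\mathscr{E}}
\newcommand{\X}{\mathscr{X}}
\newcommand{\V}{\mathscr{V}}
\newcommand{\U}{\mathscr{U}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\POG}{\mathsf{PreOrdGrp}}
\newcommand{\POA}{\mathsf{PreOrdAb}}
\newcommand{\Ext}{\mathsf{Ext}}
\newcommand{\NMono}{\mathsf{NMono}}
\newcommand{\Ker}{\mathsf{Ker}}
\newcommand{\Gal}{\mathsf{Gal}}
\newcommand{\hP}{\widehat{P}}

\begin{document}

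\title{\textsc{Higher central extensions of preordered groups}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gran and Michel determined the central extensions of preordered groups relative to the abelian objects. We extend their theorem to all dimensions and to every variety of preordered groups that does not contain the ordered group of integers. Such a variety induces an infinite tower of admissible Galois structures, whose central and normal extensions coincide and have an algebraic description. The hypothesis is optimal: for every other proper variety, some central extension is not normal and the tower breaks down at its first step. We also prove Hopf formulae for all the fundamental groups. Relative to the abelian objects, the $n$-th fundamental group of $(G,P_G)$ is $H_{n+1}(G,\Z)$, and its positive cone is the kernel of the map to $H_{n+1}(G/\langle P_G\rangle,\Z)$.
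\end{abstract}
\keywords{Preordered groups, categorical Galois theory, higher central extension, special homogeneous surjection, fundamental group, Hopf formula.}
\maketitle

\section*{Introduction}

A \emph{preordered group} is a group $G$, written additively but not assumed abelian, with a preorder invariant under left and right translations. The preorder is determined by its \emph{positive cone} $P_G=\{g\mid g\ge 0\}$, which can be any submonoid stable under conjugation. We write $\POG$ for the category of preordered groups and monotone homomorphisms, and $\hP_G$ for the normal subgroup generated by $P_G$.

Gran and Michel \cite{GM} applied the categorical theory of central extensions \cite{J90,JK} to two subcategories of $\POG$. Their main result \cite[Theorem 6.3]{GM} concerns the category $\mathsf{Mono(Ab)}$ of abelian groups whose cone is a subgroup. Relative to it, a regular epimorphism is central if and only if it is normal, if and only if its kernel is central and its restriction to the cones is a special homogeneous surjection in the sense of \cite{BMFMS}. Their proof relies on the Galois theory of monoids of \cite{MRVdL}. For the category $\POA$ of all preordered abelian groups they describe the normal extensions only. They propose the homology of preordered groups, along the lines of \cite{J08,DEG}, as a subject for further study.

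Homology in higher degrees requires higher central extensions. These were introduced for groups by Janelidze \cite{J91}, and they explain the Hopf formulae of \cite{BE,DIP}. General theories have been developed in semi-abelian, Mal'tsev and homological categories \cite{EGVdL,E10,E14,DA}. They do not apply here, since $\POG$ is neither Mal'tsev nor protomodular \cite{CMFM}, and the units of the reflection to $\mathsf{Mono(Ab)}$ need not be regular epimorphisms.

We call \emph{variety} a class $\X$ of preordered groups closed under products, regular quotients and subgroups with the induced preorder. When $\X$ does not contain $(\Z,\N)$, we construct an admissible Galois structure on $n$-fold extensions for every $n$ (Proposition \ref{admissible}). We prove that its central and normal extensions coincide, and we describe them (Theorem \ref{main}). For $\mathsf{Mono(Ab)}$ the result is as follows (Corollary \ref{groupvar}). An $n$-fold extension with initial vertex $G$ and kernels $K_1,\dots,K_n\subseteq G$ is central exactly when
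\[
\Big[\bigcap_{i\in I}K_i,\bigcap_{i\notin I}K_i\Big]=0\ \text{ for all } I\subseteq\{1,\dots,n\},
\qquad
K_1\cap\dots\cap K_n\cap\hP_G\subseteq P_G .
\]
The case $n=1$ is the theorem of Gran and Michel, which our proof does not use.

We then obtain Hopf formulae for the fundamental groups in all degrees (Theorem \ref{hopf}). For $\mathsf{Mono(Ab)}$ they give
\[
\pi_n(G,P_G)\cong\Big(H_{n+1}(G,\Z),\ \Ker\big(H_{n+1}(G,\Z)\to H_{n+1}(G/\hP_G,\Z)\big)\Big),
\]
and there is a similar formula for any variety of groups in place of $\mathsf{Ab}$ (Theorem \ref{homology}).

Finally we show that the hypothesis on $\X$ cannot be weakened. For \emph{every} proper variety containing $(\Z,\N)$, some central extension is not normal, and no centralization functor preserves double extensions (Theorem \ref{sharp}). We nevertheless determine the central extensions for all the varieties closed under subobjects, in particular for $\POA$ (Proposition \ref{birkhoff} and Corollary \ref{preordab}).

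\section{Galois structures and varieties of preordered groups}

We begin by fixing the terminology, which follows \cite{J90,JK}. Our \emph{Galois structures} consist of a category $\C$, a full replete reflective subcategory $\X$ with reflector $F$ and unit $\eta$, and a class $\E$ of morphisms called \emph{extensions}. This class contains the isomorphisms, is closed under composition and is preserved by $F$. Pullbacks of extensions exist and are extensions. The structure is \emph{admissible} if, for every extension $X\to F(B)$ with $X\in\X$, the induced morphism $F(B\times_{F(B)}X)\to X$ is an isomorphism.

An extension $p$ is \emph{monadic} if the pullback functor $p^*$ between the categories of extensions is monadic. This will be the case for all our extensions, so that the usual definitions take the following form.

\begin{definition}
An extension $f\colon A\to B$ is
\begin{itemize}
\item \emph{trivial} if $\langle f,\eta_A\rangle\colon A\to B\times_{F(B)}F(A)$ is an isomorphism;
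\item \emph{central} if $p^*(f)$ is trivial for some extension $p$ with codomain $B$;
\item \emph{normal} if the projection $p_1\colon Eq(f)\to A$ of its kernel pair is trivial.
\end{itemize}
\end{definition}

We use the following facts from \cite{CMFM}, also recalled in \cite[Section 2]{GM}. Limits in $\POG$ are computed separately on groups and on cones. The regular epimorphisms are the morphisms that are surjective both on groups and on cones. They are pullback-stable and are effective descent morphisms. A quotient $G/N$ will always carry the image of the cone of $G$.

The \emph{free} preordered group $E(X,Y)$ is the free group on $X\sqcup Y$, with the finite sums of conjugates of elements of $X$ as its cone. We call the elements of $X$ its \emph{positive generators}. Free objects are projective with respect to regular epimorphisms, and every object is a regular quotient of a free one.

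\begin{lemma}\label{shift}
For any $g_1,\dots,g_r\in\hP_G$ there is a $u\in P_G$ with $u+g_i\in P_G$ for all $i$.
\end{lemma}

\begin{proof}
Since $g+P_G=P_G+g$ for all $g$, the set $-P_G+P_G$ is a subgroup, and so equals $\hP_G$. Write $g_i=-x_i+y_i$ with $x_i,y_i\ge0$, and take $u=x_1+\dots+x_r$.
\end{proof}

Let $f\colon G\to H$ be a regular epimorphism. By \cite[Lemma 6.2]{GM}, its restriction $\bar f\colon P_G\to P_H$ is a special homogeneous surjection if and only if $-x+y$ and $y-x$ are positive for all $x,y\in P_G$ with $f(x)=f(y)$. Hence
\begin{equation}\label{shs}
\bar f\text{ is special homogeneous}\iff \Ker(f)\cap\hP_G\subseteq P_G .
\end{equation}

\begin{definition}
A \emph{variety} is a full replete subcategory $\X$ of $\POG$ closed under products, regular quotients and subgroups with the induced preorder. It is \emph{symmetric} if the cone of each of its objects is a subgroup.
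\end{definition}

For any variety of groups $\V$, the pairs $(G,N)$ with $G\in\V$ and $N$ a normal subgroup of $G$ form a symmetric variety $\NMono(\V)$. In particular, $\NMono(\mathsf{Ab})=\mathsf{Mono(Ab)}$. Other symmetric varieties are given by the objects whose cone is a central subgroup, and by the objects of the form $(G,G)$. The variety $\POA$ is not symmetric.

\begin{lemma}\label{alternative}
A variety is symmetric if and only if it does not contain $(\Z,\N)$. A variety containing $(\Z,\N)$ contains $\POA$.
\end{lemma}

\begin{proof}
Suppose that $x\ge0$ and $-x\not\ge0$ in some object. No $-rx$ with $r\ge1$ is positive, because $-x=(r-1)x-rx$. The subgroup generated by $x$ is therefore isomorphic to $(\Z,\N)$, which gives the first assertion.

The antidiagonal of $(\Z,\N)^2$ is $(\Z,0)$. Every preordered abelian group is a regular quotient of a direct sum of copies of $(\Z,\N)$ and $(\Z,0)$, and such a sum carries the preorder induced by the product.
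\end{proof}

Let $\X$ be a variety. Consider all the morphisms from $G$ to objects of $\X$. Let $V(G)$ be the intersection of their kernels, and $W(G)$ the intersection of the inverse images of the cones. Then
\[
F(G)=\big(G/V(G),\,W(G)/V(G)\big)
\]
embeds, with the induced preorder, in a product of objects of $\X$. It is thus the reflection of $G$ in $\X$. Both $V$ and $W$ are functorial, and $W(G)$ is a normal subgroup when $\X$ is symmetric.

\begin{lemma}\label{VW}
If $f\colon G\to H$ is a regular epimorphism, then so is $F(f)$, and we have $f(V(G))=V(H)$ and $f(W(G))=W(H)$.
\end{lemma}

\begin{proof}
Put $K=\Ker(f)$. The quotient $F(G)/\eta_G(K)$ lies in $\X$ and has the universal property of $F(G/K)=F(H)$. The three assertions can be read off from this description.
\end{proof}

Every variety therefore defines a Galois structure $\Gamma_0$ on $\POG$, whose extensions are the regular epimorphisms.

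\section{Higher extensions of preordered groups}

We use the description of higher extensions by limits given in \cite{EGoVdL}. The results of this section are formal, and we include their short proofs.

Put $[n]=\{1,\dots,n\}$. An \emph{$n$-cube} $A$ is a functor $I\mapsto A_I$ from the poset of subsets of $[n]$ to $\POG$. Let
\[
m_I\colon A_I\to M_IA=\lim_{I'\supsetneq I}A_{I'}
\]
be the canonical morphism, with $M_{[n]}A=0$.

\begin{definition}
A morphism of $n$-cubes $f\colon A\to B$ is a \emph{fibration} if all the \emph{comparison morphisms}
\[
A_I\to B_I\times_{M_IB}M_IA
\]
are regular epimorphisms. An $n$-cube $A$ is an \emph{$n$-fold extension} if $A\to0$ is a fibration, that is, if every $m_I$ is a regular epimorphism.
\end{definition}

The $n$-fold extensions form a full subcategory $\Ext^n$ of the category of $n$-cubes, and $\Ext^0=\POG$. We identify a morphism of $n$-cubes $f\colon A\to B$ with the $(n+1)$-cube having $A_I$ at $I$ and $B_I$ at $I\cup\{n+1\}$. This cube is an $(n+1)$-fold extension exactly when $f$ is a fibration and $B\in\Ext^n$.

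\begin{lemma}\label{fib}
\begin{enumerate}
\item Fibrations are stable under composition and pullback. If all the components of $p$ are regular epimorphisms and $p^*(f)$ is a fibration, then $f$ is a fibration.
\item If $f\colon A\to B$ is a fibration, all the $f_I$ and $M_If$ are regular epimorphisms. Moreover, $A\in\Ext^n$ if and only if $B\in\Ext^n$.
\item A morphism of $(n+1)$-cubes from $f\colon A\to B$ to $g\colon A'\to B'$ is a fibration if and only if $B\to B'$ and $A\to B\times_{B'}A'$ are fibrations. In that case $Eq(f)\to Eq(g)$ is a fibration.
\end{enumerate}
\end{lemma}

\begin{proof}
\begin{enumerate}
\item The comparison morphism of a composite $gf$ is that of $f$ followed by a pullback of that of $g$. For $p\colon E\to B$, the comparison morphism of $p^*(f)$ is the pullback of that of $f$ along
\[
E_I\times_{M_IB}M_IA\to B_I\times_{M_IB}M_IA,
\]
and this arrow is a regular epimorphism when $p_I$ is.
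\item Let $\U$ be an upward closed set of subsets of $[n]$. A compatible family of elements, or of positive elements, of $(B_I)_{I\in\U}$ lifts to such a family in $A$: one lifts it vertex by vertex, in order of decreasing cardinality. This gives the first claim. If $B\in\Ext^n$, then $A\in\Ext^n$ by (1). The converse follows from $m_I\, f_I=(M_If)\, m_I$.
\item At $I\cup\{n+1\}$ the comparison morphism is that of $B\to B'$. At $I\subseteq[n]$ it is that of $A\to C=B\times_{B'}A'$, since limits commute with limits. Finally, each arrow in
\[
A\times_BA\to C\times_BA\to C\times_BC=B\times_{B'}Eq(g)\to Eq(g)
\]
is a pullback of $A\to C$ or of $B\to B'$. \qedhere
\end{enumerate}
\end{proof}

Let $\E_n$ be the class of fibrations in $\Ext^n$, that is, of $(n+1)$-fold extensions. By the lemma, pullbacks along its members exist in $\Ext^n$ and are computed vertexwise. Every $p\in\E_n$ is monadic. Indeed, its components are effective descent morphisms, so descent data along $p$ descend vertexwise to a morphism of cubes $f$. By (1), this $f$ is a fibration whenever $p^*(f)$ is.

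\section{The reflectors $F_n$ and their admissible Galois structures}

From here until the end of Section \ref{sec:hopf}, $\X$ is a symmetric variety.

Let $A\in\Ext^n$. We write $P_A$ for the cone of the initial vertex $A_\emptyset$, and $m\colon A_\emptyset\to MA$ for $m_\emptyset$. A morphism of cubes and its initial component are denoted by the same letter, and $\Ker(f)$ is the kernel of this component. With $K_i=\Ker(A_\emptyset\to A_{\{i\}})$, put
\[
D(A)=\Ker(m)=K_1\cap\dots\cap K_n,\qquad S(A)=D(A)\cap\hP_A .
\]
Let $\square A$ be the group of families $(g_I)_{I\subseteq[n]}$ of elements of $A_\emptyset$ such that $-g_I+g_{I\cup\{i\}}\in K_i$ for all $I$ and $i$, with the componentwise preorder. This is the iterated kernel pair of $A$ (compare \cite{RVdL}). Let $\iota\colon D(A)\to\square A$ send $d$ to the family equal to $d$ at $[n]$ and to $0$ elsewhere. We define
\[
L(A)=\iota^{-1}\big(V(\square A)\big),\qquad T(A)=\iota^{-1}\big(W(\square A)\big).
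\]
For $n=0$ these are $V(A)$ and $W(A)$. The subgroup $L$ is the analogue of the higher commutator of \cite{EGVdL}, while $T$ will control the cone.

Both subgroups are functorial in $A$ and unchanged by permutations of $[n]$. Conjugating by constant families shows that they are normal in $A_\emptyset$. Moreover,
\begin{equation}\label{ST}
S(A)+L(A)\subseteq T(A)\subseteq D(A).
\end{equation}
To see that $S(A)\subseteq T(A)$, let $d\in S(A)$ and choose $u\ge0$ with $u+d\ge0$. The constant family $u$ and the family $u+\iota(d)$ are positive, so $\iota(d)$ lies in the group $W(\square A)$.

\begin{lemma}\label{LT}
Let $R$ stand for $L$ or for $T$, and let $f\colon A\to B$ belong to $\E_n$.
\begin{enumerate}
\item $R(f)=\{k\mid(0,k)\in R(Eq(f))\}=\{-x+y\mid(x,y)\in R(Eq(f))\}$.
\item $R(f)\subseteq\Ker(f)\cap R(A)$, with equality if $f$ is a split epimorphism.
\item $f(R(A))=R(B)$.
\end{enumerate}
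The statements about $L$ hold for any variety, symmetric or not.
\end{lemma}

\begin{proof}
\begin{enumerate}
\item Forming the pairs $(g_I,g_{I\cup\{n+1\}})$ identifies $\square f$ with $\square Eq(f)$, and $\iota(k)$ with $\iota(0,k)$. This is the first equality. If $(x,y)\in R(Eq(f))$, then $(x,x)\in R(Eq(f))$ by functoriality, and so $(0,-x+y)\in R(Eq(f))$.
\item The inclusion follows by applying $p_2\colon Eq(f)\to A$. If $s$ is a section of $f$, the morphism $\langle sf,1\rangle\colon A\to Eq(f)$ sends any $k\in\Ker(f)\cap R(A)$ to $(0,k)$.
\item For $n=0$ this is Lemma \ref{VW}. For $n\ge1$, regard $A$ and $B$ as morphisms $a,b\in\E_{n-1}$. By Lemma \ref{fib}(3), $f$ induces a fibration $Eq(a)\to Eq(b)$. By induction it maps $R(Eq(a))$ onto $R(Eq(b))$, and we conclude with the second formula in (1). \qedhere
\end{enumerate}
\end{proof}

\begin{lemma}\label{modify}
Let $A\in\Ext^n$, and let $N\subseteq D(A)$ and $N'\subseteq T(A)$ be normal subgroups of $A_\emptyset$. Let $A'$ be the cube obtained by replacing the initial vertex of $A$ with $(A_\emptyset,P_A+N')/N$. Then $A'\in\Ext^n$, and $L(A')$ and $T(A')$ are the images of $L(A)$ and $T(A)$.
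\end{lemma}

\begin{proof}
Since $m$ vanishes on $N$ and $N'$, the cube $A'$ is well defined and is an $n$-fold extension. Dividing the initial vertex by $N$ gives a fibration, so by Lemma \ref{LT}(3) it is enough to treat the case $N=0$.

A positive element of $\square A'$ is then a family $(x_I+t_I)$ with $x_I\in P_A$ and $t_I\in N'$. As $N'\subseteq D(A)$, both $(t_I)$ and $(x_I)$ belong to $\square A$, and the latter is positive there. Taking the symmetric difference of the indices with a fixed subset of $[n]$ defines an automorphism of $\square A$, which must preserve $W(\square A)$. The family $(t_I)$ is a sum of images of the elements $\iota(t_I)$ under such automorphisms, so it lies in $W(\square A)$. Therefore
\[
P_{\square A}\subseteq P_{\square A'}\subseteq W(\square A).
\]
It follows that $\square A$ and $\square A'$ have the same reflection in $\X$.
\end{proof}

Let $\X_n$ be the full subcategory of $\Ext^n$ defined by the conditions
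\[
L(A)=0\quad\text{and}\quad T(A)\subseteq P_A .
\]
They say that $\eta\,\iota\colon D(A)\to F(\square A)$ is injective and reflects the preorder. Let $F_n(A)$ be the cube obtained from $A$ by replacing its initial vertex with
\[
(A_\emptyset,\,P_A+T(A))/L(A),
\]
and write again $\eta\colon A\to F_n(A)$ for the canonical morphism. Note that $\X_0=\X$ and $F_0=F$.

\begin{proposition}\label{admissible}
For every $n\ge0$, $\Gamma_n=(\Ext^n,\X_n,F_n,\E_n)$ is an admissible Galois structure.
\end{proposition}

\begin{proof}
We have $F_n(A)\in\X_n$ by Lemma \ref{modify}. A morphism from $A$ to an object of $\X_n$ kills $L(A)$ and sends $T(A)$ into the cone, so it factors uniquely through $\eta$. Thus $F_n$ is the reflector.

Let $f\colon A\to B$ belong to $\E_n$. To see that $F_n(f)$ is a fibration, only the comparison morphism at $\emptyset$ has to be examined. It is surjective on groups because that of $f$ is. A positive element of its codomain has the form $(\eta(y+t),\mu)$, where $y\in P_B$, $t\in T(B)$ and $\mu\in MA$ is positive. Lift $(y,\mu)$ to $x\in P_A$, and lift $t$ to $t'\in T(A)$ by Lemma \ref{LT}(3). Then $\eta(x+t')$ is a positive preimage.

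For admissibility, let $\phi\colon X\to F_n(B)$ be a fibration with $X\in\X_n$, and put $A=B\times_{F_n(B)}X$. The projection $p_2\colon A\to X$ is an isomorphism at every vertex other than $\emptyset$. At $\emptyset$ it is surjective, with kernel $L(B)\times0$. This kernel contains $L(A)$, and $p_1(L(A))=L(B)$ because $p_1$ is a fibration. Hence the kernel equals $L(A)$, and the induced morphism $F_n(A)\to X$ is bijective on groups.

It remains to lift any $x\in P_X$ to $P_A+T(A)$. Write $\phi(x)=\eta(y+t)$ with $y\in P_B$ and $t\in T(B)$, and lift $t$ to $(t,x')\in T(A)$. Then $-x'\in T(X)\subseteq P_X$, so that $(y,x-x')\in P_A$. The element $(y,x-x')+(t,x')$ is the required lifting.
\end{proof}

\section{Characterization of $\Gamma_n$-normal and $\Gamma_n$-central extensions}

We first determine the trivial extensions.

\begin{proposition}\label{trivial}
A morphism $f\colon A\to B$ in $\E_n$ is a $\Gamma_n$-trivial extension if and only if
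\[
\Ker(f)\cap L(A)=0\quad\text{and}\quad\Ker(f)\cap T(A)\subseteq P_A .
\]
\end{proposition}

\begin{proof}
The morphism $\langle f,\eta\rangle\colon A\to B\times_{F_n(B)}F_n(A)$ is an isomorphism at every vertex other than $\emptyset$. At $\emptyset$ it is surjective on groups, because $f(L(A))=L(B)$, and its kernel is $\Ker(f)\cap L(A)$. It reflects the preorder if and only if
\begin{equation}\label{reflect}
a\in P_A+T(A)\ \text{ and }\ f(a)\ge0\quad\Longrightarrow\quad a\in P_A .
\end{equation}
This condition clearly implies $\Ker(f)\cap T(A)\subseteq P_A$.

Conversely, assume this inclusion, and let $a=x+t$ with $x\in P_A$, $t\in T(A)$ and $f(a)\ge0$. The pair $(f(a),m(a))=(f(a),m(x))$ is positive. Since $f$ is a fibration, there is an $a'\in P_A$ with $f(a')=f(a)$ and $m(a')=m(x)$. Then $-a'+x\in S(A)$, and \eqref{ST} gives
\[
-a'+a=(-a'+x)+t\in\Ker(f)\cap T(A)\subseteq P_A .
\]
Hence $a\in P_A$, which proves \eqref{reflect}.
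\end{proof}

\begin{theorem}\label{main}
Let $\X$ be a variety not containing $(\Z,\N)$, let $n\ge0$, and let $f\colon A\to B$ be an $(n+1)$-fold extension. The following conditions are equivalent:
\begin{enumerate}
\item $L(f)=0$ and $T(f)\subseteq P_A$, that is, $f\in\X_{n+1}$.
\item $f$ is a $\Gamma_n$-normal extension.
\item $f$ is a $\Gamma_n$-central extension.
\end{enumerate}
\end{theorem}

\begin{proof}
The variety is symmetric by Lemma \ref{alternative}.
\begin{itemize}
\item $(1)\Rightarrow(2)$: For $p_1\colon Eq(f)\to A$ and $R\in\{L,T\}$, Lemma \ref{LT}(1) gives $\Ker(p_1)\cap R(Eq(f))=0\times R(f)$. So $p_1$ is trivial by Proposition \ref{trivial}.
\item $(2)\Rightarrow(3)$: Take $p=f$ in the definition.
\item $(3)\Rightarrow(1)$: Let $p\in\E_n$ be such that $g=p^*(f)$ is trivial. By Proposition \ref{trivial} and Lemma \ref{LT}(2), $L(g)=0$ and all the elements of $T(g)$ are positive. The pullback square $g\to f$ is a fibration by Lemma \ref{fib}(3). By Lemma \ref{LT}(3) it maps $L(g)$ onto $L(f)$ and $T(g)$ onto $T(f)$, and (1) follows. \qedhere
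\end{itemize}
\end{proof}

Thus $F_{n+1}$ is the centralization functor of $\Gamma_n$, and the structures $\Gamma_n$ form the tower generated by $\X$. We call the objects of $\X_n$, for $n\geq1$, the \emph{$n$-fold central extensions}. Their centrality does not depend on the direction in which the cube is viewed as a morphism.

Now let $\X=\NMono(\V)$ for a variety of groups $\V$. Here $V(G)$ is the verbal subgroup of $G$, and $W(G)=\hP_G+V(G)$. The subgroup $L(A)$ depends only on the underlying cube of groups. Lemma \ref{LT}(1) is the recursion that defines the commutator $L_n[A]$ in \cite{EGVdL}, so $L(A)=L_n[A]$. It is shown there that this subgroup vanishes exactly for the $n$-fold extensions of groups that are central relative to $\V$, and that for $\V=\mathsf{Ab}$ one has
\begin{equation}\label{comm}
L(A)=\sum_{I\subseteq[n]}\Big[\bigcap_{i\in I}K_i,\bigcap_{i\notin I}K_i\Big],
\end{equation}
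an empty intersection being $A_\emptyset$.

\begin{lemma}\label{TSL}
If $\X=\NMono(\V)$, then $T(A)=S(A)+L(A)$ for all $A\in\Ext^n$.
\end{lemma}

\begin{proof}
One inclusion is \eqref{ST}. We prove the other by induction, the case $n=0$ being the formula for $W$. Let $f\in\E_n$ and $k\in T(f)$. By the induction hypothesis, $(0,k)=(s_1,s_2)+(l_1,l_2)$ with $(s_1,s_2)\in S(Eq(f))$ and $(l_1,l_2)\in L(Eq(f))$. Since $l_1=-s_1$, we get
\[
k=(s_2-s_1)+(-l_1+l_2)\in S(f)+L(f). \qedhere
\]
\end{proof}

\begin{corollary}\label{groupvar}
Let $\V$ be a variety of groups and $n\ge1$. For an $n$-fold extension $A$ of preordered groups, the following conditions are equivalent:
\begin{enumerate}
\item
\begin{itemize}
\item[(a)] the underlying $n$-fold extension of groups is central relative to $\V$;
\item[(b)] $m\colon A_\emptyset\to MA$ restricts to a special homogeneous surjection of cones, that is, $K_1\cap\dots\cap K_n\cap\hP_A\subseteq P_A$.
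\end{itemize}
\item $A$ is normal relative to $\NMono(\V)$.
\item $A$ is central relative to $\NMono(\V)$.
\end{enumerate}
For $\V=\mathsf{Ab}$, condition {\rm(a)} means that all the commutators in \eqref{comm} vanish.
\end{corollary}

\begin{proof}
Combine Theorem \ref{main}, Lemma \ref{TSL} and \eqref{shs}.
\end{proof}

\begin{remark}
For $n\ge2$, condition (b) does not force the edges of the cube to be special homogeneous. The product square of $(\Z,\N)$ with itself has $K_1\cap K_2=0$, so it is a double central extension. None of its four edges is special homogeneous on the cones.
\end{remark}

\section{Fundamental groups and Hopf formulae}\label{sec:hopf}

Let $n\ge1$, and view $X\in\X_n$ as a $\Gamma_{n-1}$-normal extension $g\colon X'\to X''$, with kernel pair projections $p_1,p_2$. Its \emph{Galois group} \cite{J08} is the intersection of the kernels of $F_{n-1}(p_1)$ and $F_{n-1}(p_2)$. This cube is zero outside its initial vertex, which we denote by $\Gal(X)$. Since $p_1$ is trivial, $k\mapsto\eta(0,k)$ is an isomorphism of preordered groups from $\Ker(g)$ to the kernel of $F_{n-1}(p_1)$. This gives a natural identification
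\begin{equation}\label{gal}
\Gal(X)=\Ker(g)\cap L(X'),
\end{equation}
with the preorder induced by $X_\emptyset$. This object lies in $\X$, because $D(X)$ embeds in $F(\square X)$.

Following \cite{EGoVdL2,DA}, we define the \emph{$n$-th fundamental group} of a preordered group $G$ as a pointwise Kan extension:
\[
\pi_n(G)=\lim_{(X,h)}\Gal(X).
\]
The limit is taken over the category of pairs $(X,h)$ with $X\in\X_n$ and $h\colon G\to X_{[n]}$. Its existence is part of Theorem \ref{hopf}.

An \emph{$n$-presentation} of $G$ is an $n$-fold extension $A$ with $A_{[n]}=G$ whose other vertices are projective. To construct one, choose a free object $A_I$ with a regular epimorphism onto $M_IA$ for each $I\neq[n]$, in order of decreasing cardinality. The next two lemmas adapt the usual proof of invariance of the Hopf formulae (compare \cite{E10}).

\begin{lemma}\label{lift}
Let $p\colon X\to Y$ be a fibration and $h\colon A\to Y$ a morphism of $n$-cubes. Let $\U$ be an upward closed set of subsets of $[n]$ such that $A_I$ is projective for $I\notin\U$. Then any lifting of $h$ through $p$ defined on $\U$ extends to the whole cube.
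\end{lemma}

\begin{proof}
If $I$ is maximal outside $\U$, the data define a morphism $A_I\to Y_I\times_{M_IY}M_IX$, which lifts to $X_I$. Add $I$ to $\U$ and repeat.
\end{proof}

\begin{lemma}\label{baer}
\begin{enumerate}
\item If all the vertices of $A\in\Ext^n$ are projective, where $n\geq0$, then $L(A)=D(A)\cap V(A_\emptyset)$.
\item Let $A$ be an $n$-presentation, and let $u,v\colon A\to X$ be morphisms in $\Ext^n$ that agree at the vertex $[n]$. Then $-u(x)+v(x)\in L(X)$ for every $x\in D(A)\cap V(A_\emptyset)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $n\ge1$ write $A$ as $f\colon A'\to A''$.
\begin{enumerate}
\item The case $n=0$ is the definition. For $n\ge1$ the fibration $f$ splits by Lemma \ref{lift}, so $L(A)=\Ker(f)\cap L(A')$ by Lemma \ref{LT}(2). The claim follows by induction.
\item Suppose first that, for some $i$, the morphisms agree at all the vertices containing $i$. After permuting the indices we may take $i=n$. Write $X$ as $g\colon X'\to X''$. Then $u$ and $v$ induce a morphism $\langle u,v\rangle\colon A'\to Eq(g)$. By (1) we have $x\in L(A')$, so $(u(x),v(x))\in L(Eq(g))$, and Lemma \ref{LT}(1) gives the claim.

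In general we construct morphisms $u=u^0,u^1,\dots,u^n$ from $A$ to $X$ such that $u^i$ agrees with $u^{i-1}$ at the vertices containing $i$, and with $v$ at the vertices containing $\{i+1,\dots,n\}$. These two prescriptions are compatible, because $u^{i-1}$ agrees with $v$ at the vertices containing $\{i,\dots,n\}$. Hence $u^i$ exists by Lemma \ref{lift}, applied to $X\to0$. We have $u^n=v$, and the first case applies to each pair $(u^{i-1},u^i)$. \qedhere
\end{enumerate}
\end{proof}

\begin{theorem}\label{hopf}
Let $\X$ be a variety not containing $(\Z,\N)$, and let $n\ge1$. The fundamental group $\pi_n(G)$ of any preordered group $G$ exists. For every $n$-presentation $A$ of $G$,
\[
\pi_n(G)\cong\Gal(F_n(A))=
\left(\frac{D(A)\cap V(A_\emptyset)}{L(A)},\ \frac{T(A)\cap V(A_\emptyset)}{L(A)}\right).
\]
\end{theorem}

\begin{proof}
Write $A$ as $f\colon A'\to A''$, and $F_n(A)$ as $g\colon X'\to A''$. The cube $X'$ is obtained from $A'$ as in Lemma \ref{modify}, with $N=L(A)\subseteq L(A')$ and $N'=T(A)\subseteq T(A')$. Hence $L(X')=L(A')/L(A)$. By \eqref{gal} and Lemma \ref{baer}(1),
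\[
\Gal(F_n(A))=\frac{\Ker(f)\cap L(A')}{L(A)}=\frac{D(A)\cap V(A_\emptyset)}{L(A)} .
\]
The cone is as stated, since $D(A)\cap(P_A+T(A))=T(A)$ by \eqref{ST}.

Given a pair $(X,h)$, Lemma \ref{lift} extends $h$ to a morphism $A\to X$. This factors through $F_n(A)$ and induces
\[
\lambda_{X,h}\colon\Gal(F_n(A))\to\Gal(X).
\]
Since $L(X)=0$, Lemma \ref{baer}(2) shows that $\lambda_{X,h}$ does not depend on the chosen extension of $h$. The $\lambda_{X,h}$ therefore form a cone over the diagram, whose component at $(F_n(A),1_G)$ is the identity. Any other cone $\kappa$ satisfies $\kappa_{X,h}=\lambda_{X,h}\,\kappa_{F_n(A),1_G}$, so $\lambda$ is a limit.
\end{proof}

For a variety of groups $\V$, let $H_{n+1}(G,\V)$ denote the Barr--Beck homology of the group $G$ with coefficients in the reflector to $\V$. It is indexed so that $H_{n+1}(G,\mathsf{Ab})=H_{n+1}(G,\Z)$. The Hopf formula of \cite{EGVdL} (see \cite{BE,DIP} for $\V=\mathsf{Ab}$) is a natural isomorphism
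\begin{equation}\label{classical}
H_{n+1}(G,\V)\cong\big(D(A)\cap V(A_\emptyset)\big)/L(A),
\end{equation}
valid for any $n$-fold extension of groups $A$ with terminal vertex $G$ whose other vertices are free.

\begin{theorem}\label{homology}
Relative to $\NMono(\V)$ one has, for all $n\ge1$,
\[
\pi_n(G,P_G)\cong\Big(H_{n+1}(G,\V),\ \Ker\big(H_{n+1}(G,\V)\to H_{n+1}(G/\hP_G,\V)\big)\Big).
\]
\end{theorem}

\begin{proof}
Choose an $n$-presentation $A$ of $G$ by free objects. The underlying group of $\pi_n(G)$ is given by Theorem \ref{hopf} and \eqref{classical}. To identify the cone, consider the cube $Q$ with $Q_I=A_I/\hP_{A_I}$, all of whose cones are zero. We claim that the quotient $q\colon A\to Q$ is a fibration.

A positive element of $Q_I\times_{M_IQ}M_IA$ has the form $(0,\mu)$ with $\mu\ge0$, and it lifts because $m_I$ is surjective on cones. Let $(q_I(a),\mu)$ be an arbitrary element, and put $\nu=-m_I(a)+\mu$. The component of $\nu$ at $I'\supsetneq I$ lies in $\hP_{A_{I'}}$. This group is the image of $\hP_{A_I}$, since the edges of $A$ are regular epimorphisms by Lemma \ref{fib}(2). Lemma \ref{shift} therefore gives a positive $u\in A_I$ with $m_I(u)+\nu\ge0$. Write $m_I(u)+\nu=m_I(u')$ with $u'\ge0$. Then $a-u+u'$ is a preimage of $(q_I(a),\mu)$, and the claim is proved.

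By Lemma \ref{fib}(2), $Q$ is an $n$-fold extension. Its terminal vertex is $G/\hP_G$ and its other vertices are free groups. By Lemma \ref{LT}(3) we have $L(Q)=q(L(A))$. So the class of $x\in D(A)\cap V(A_\emptyset)$ vanishes in $H_{n+1}(G/\hP_G,\V)$ if and only if $x\in\hP_A+L(A)$. As $x\in D(A)$, this means that $x\in S(A)+L(A)$, which equals $T(A)$ by Lemma \ref{TSL}.
\end{proof}

For example, relative to $\mathsf{Mono(Ab)}$, the object $\pi_n(\Z^r,\N^s\times0)$ is the exterior power $\Lambda^{n+1}\Z^r$. Its cone is the subgroup spanned by the products of basis vectors that involve at least one of the first $s$.

\section{The varieties containing $(\Z,\N)$}

In this section $\X$ is an arbitrary variety, and the words trivial, central and normal refer to $\Gamma_0$. We neither assume nor claim that this structure is admissible.

\begin{lemma}\label{triv0}
For a regular epimorphism $f\colon G\to H$ the following conditions are equivalent:
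\begin{enumerate}
\item $f$ is trivial.
\item $f$ is a pullback of a regular epimorphism between objects of $\X$.
\item $\Ker(f)\cap V(G)=0$ and $W(G)\cap f^{-1}(P_H)\subseteq P_G$.
\end{enumerate}
\end{lemma}

\begin{proof}
Clearly (1) implies (2). If $G=H\times_YX$ with $X\in\X$, the projection to $X$ kills $V(G)$ and sends $W(G)$ into $P_X$, which gives (3). Finally, $\langle f,\eta_G\rangle$ is surjective on groups by Lemma \ref{VW}, and (3) says that it is injective and reflects the preorder.
\end{proof}

Trivial extensions, and hence central ones, are thus stable under all pullbacks. It follows that trivial extensions are normal, that split normal extensions are trivial, and that central extensions of a projective object are trivial.

Our counterexamples all come from one construction. An \emph{ideal} of a preordered group $H$ is a subset $J\subseteq P_H$ that is stable under conjugation and satisfies $J+P_H\subseteq J$. It defines a preordered group
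\[
H_J=\big(H\times\Z,\ (P_H\times0)\cup(J\times\Z)\big),
\]
and the projection $f_J\colon H_J\to H$ is split by $h\mapsto(h,0)$. The pullback of $f_J$ along $p\colon H'\to H$ is $f_{p^*J}$, where $p^*J=P_{H'}\cap p^{-1}(J)$. A \emph{defect} of $J$ is an element $b\in P_H\setminus J$ that belongs to $J+W(H)$.

\begin{lemma}\label{ideals}
\begin{enumerate}
\item Let $b$ be a defect of $J$, and let $(\alpha,\beta)\colon f_J\to g$ be a morphism of extensions. Suppose that $g$ is trivial, or that $g$ is central and $H$ is projective. Then $\alpha(b,1)\ge0$. In particular, $f_J$ is not trivial.
\item Let $t$ be a positive generator of a free object $E$, and let $J_t$ consist of the non-zero positive elements that are not conjugate to $t$. Then $J_t$ is an ideal, and $f_{J_t}$ is trivial whenever $(\Z,\N)\in\X$.
\end{enumerate}
\end{lemma}

\begin{proof}
\begin{enumerate}
\item Write $b=a+w$ with $a\in J$ and $w\in W(H)$. Then $(b,1)=(a,1)+(w,0)$ belongs to $W(H_J)$, and its image in $H$ is positive. If $g$ is trivial, Lemma \ref{triv0}(3) gives $\alpha(b,1)\ge0$. In the other case $(\alpha,\beta)$ factors through the trivial extension $\beta^*(g)$. The last claim holds because $(b,1)$ is not positive.
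\item Let $E=E(X,Y)$. The set $\N^{(X)}\setminus\{0,t\}$ is an ideal of the abelianization $(\Z^{(X\sqcup Y)},\N^{(X)})$, and $J_t$ is its pullback. So $f_{J_t}$ is a pullback of an extension in $\POA$, which is contained in $\X$ by Lemma \ref{alternative}. \qedhere
\end{enumerate}
\end{proof}

\begin{theorem}\label{sharp}
For a variety $\X\neq\POG$ the following conditions are equivalent:
\begin{enumerate}
\item $(\Z,\N)\notin\X$.
\item Every central extension restricts to a special homogeneous surjection of cones.
\item Every central extension is normal.
\item The central extensions form a reflective subcategory of $\Ext^1$ whose reflector preserves double extensions.
\item The normal extensions form a reflective subcategory of $\Ext^1$ whose reflector preserves double extensions.
\end{enumerate}
\end{theorem}

\begin{proof}
Condition (1) implies all the others, by Theorem \ref{main}, Proposition \ref{admissible}, \eqref{ST} and \eqref{shs}. We now assume that $(\Z,\N)\in\X$ and show that they all fail.

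Since $\X$ is proper and closed under regular quotients, some free object $E=E(X,Y)$ is not in $\X$. Let $\deg\colon E\to\Z$ send $X$ to $1$ and $Y$ to $0$. Non-zero positive elements have strictly positive degree, so $P_E\cap-P_E=0$. If we had $W(E)=P_E$, the subgroup $V(E)\subseteq W(E)$ would be zero and $\eta_E$ would be an isomorphism. We can therefore fix an element
\[
w\in W(E)\setminus P_E .
\]
Below, $E\times\langle z\rangle$ is the product of the group $E$ with an infinite cyclic group.

\begin{itemize}
\item \emph{Failure of} (2): The extension $(\Z,\N)\to0$ is trivial, and by \eqref{shs} it is not special homogeneous on the cones.

\item \emph{Failure of} (3): Let $\widetilde E=E(X\sqcup\{t_0,t_1\},Y)$. Define $p\colon\widetilde E\to E\times\langle z\rangle$ as the identity on $E$, with $p(t_0)=z$ and $p(t_1)=b:=z+w$. Let $H$ be the group $E\times\langle z\rangle$ with the cone $p(P_{\widetilde E})$. Then $p$ is a regular epimorphism, and $w\in W(H)$ because the inclusion $E\to H$ is monotone.

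Let $e\in\widetilde E$ be a sum of conjugates of positive generators. The coefficient of $z$ in $p(e)$ counts the summands conjugate to $t_0$ or $t_1$. If $p(e)=0$ there are none, and so $e=0$. If $p(e)$ is conjugate to $b$, there is exactly one. It cannot be conjugate to $t_0$, since a conjugate of $w$ would then lie in $P_E$. So it is conjugate to $t_1$, and comparing the degrees of the $E$-components shows that there is no other summand.

Let $J$ consist of the non-zero elements of $P_H$ that are not conjugate to $b$. We have just shown that $P_{\widetilde E}\cap p^{-1}(J)=J_{t_1}$. Hence $J=p(J_{t_1})$ is an ideal, and $f_J$ is central by Lemma \ref{ideals}(2). On the other hand $z=p(t_0)\in J$, so $b=z+w$ is a defect of $J$. The split extension $f_J$ is thus not trivial, and consequently not normal.

\item \emph{Failure of} (4) \emph{and} (5): We first find an ideal with a defect in a free object. Let $H'$ be the group $E\times\langle z\rangle$ with the lexicographic cone
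\[
P_E\cup\{e+rz\mid e\in E,\ r>0\}.
\]
This cone generates the group, so there is a regular epimorphism $q\colon E'\to H'$ from a free object all of whose generators are positive. By Lemma \ref{VW}, $w\in W(H')$ lifts to some $w'\in W(E')$. Lemma \ref{shift} gives $u\ge0$ with $u+w'\ge0$. For $r$ large enough, $rz-q(u)$ is positive, hence equal to $q(u')$ with $u'\ge0$. Put now
\[
J=\{e\in P_{E'}\mid q(e)\ge rz\},\qquad b=u'+u+w'.
\]
The set $J$ is an ideal because $z$ is central, and it contains $u'+u$. The element $b$ is positive, and $b\notin J$ because $q(b)=rz+w$. So $b$ is a defect of $J$.

Let $E''$ be obtained from $E'$ by adding a positive generator $t$, and let $p\colon E''\to E'$ be the retraction with $p(t)=b$. Neither $0$ nor any conjugate of $b$ lies in $J$, so $p^*J\subseteq J_t$. The pullback square $f_{p^*J}\to f_J$ is a double extension.

Assume (4) or (5). In both cases the reflective subcategory contains the trivial extensions and consists of central ones. Let
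\[
(\alpha,\beta)\colon f_J\to g,\qquad(\alpha',\beta')\colon f_{p^*J}\to g'
\]
be the reflections. The induced morphism $(\rho,\rho_0)\colon g'\to g$ is then a double extension. By Lemma \ref{ideals}(1), $\alpha(b,1)$ is positive, and $g\alpha(b,1)=\beta(b)=\rho_0\beta'(t)$. Hence there is a positive element $c$ with
\[
g'(c)=\beta'(t),\qquad\rho(c)=\alpha(b,1).
\]
Since $f_{J_t}$ is trivial, the morphism $f_{p^*J}\to f_{J_t}$ given by identity maps factors through a morphism $(\gamma,\gamma_0)\colon g'\to f_{J_t}$. Since $(\Z,\Z)\to0$ is trivial, the second projection $E'_J\to(\Z,\Z)$ factors as $\delta\alpha$. The second coordinate of $\gamma$ and the morphism $\delta\rho$ agree after composition with $\alpha'$, so they are equal by the universal property. Therefore
\[
\gamma(c)=\big(\gamma_0\beta'(t),\,\delta\alpha(b,1)\big)=(t,1).
\]
This element is not positive in $E''_{J_t}$, a contradiction. \qedhere
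\end{itemize}
\end{proof}

We end with a description of the central extensions for the varieties closed under all subobjects. Their structure $\Gamma_0$ is admissible by \cite[Propositions 2.3 and 2.5]{GM}. For such a variety the units are regular epimorphisms, so that $W(G)=V(G)+P_G$.

\begin{proposition}\label{birkhoff}
Let $\X$ be a variety closed under subobjects. A regular epimorphism $f\colon G\to H$ is central if and only if
\begin{itemize}
\item[(a)] $L(f)=0$;
\item[(b)] for every morphism $\sigma\colon E\to G$ with $E$ free, all $u,v\in P_E$ with $v-u\in V(E)$ and all $k\in\Ker(f)$,
\[
\sigma(u)+k\in P_G\ \Longrightarrow\ \sigma(v)+k\in P_G .
\]
\end{itemize}
\end{proposition}

\begin{proof}
For $\sigma$ as in (b), let $g\colon C=E\times_HG\to E$ be the pullback of $f$ along $f\sigma$. If $f$ is central, all these $g$ are trivial, since $E$ is projective. The converse also holds, since $\sigma$ can be chosen to be a regular epimorphism.

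The extension $g$ is split by $s=\langle1,\sigma\rangle$, so $\Ker(g)\cap V(C)=L(g)$ by Lemma \ref{LT}(2). The projection to $G$ embeds $L(g)$ in $L(f)$. By Lemma \ref{LT}(3), this embedding is onto when $\sigma$ is a regular epimorphism. Thus (a) holds if and only if $\Ker(g)\cap V(C)=0$ for all $\sigma$.

In that case $V(C)=s(V(E))$. The elements of $W(C)=V(C)+P_C$ are then the pairs
\[
s(l)+(u,\sigma(u)+k)=(l+u,\ \sigma(l+u)+k),
\]
where $l\in V(E)$, $u\in P_E$, $k\in\Ker(f)$ and $\sigma(u)+k\in P_G$. Putting $v=l+u$, we see that (b) is the second condition of Lemma \ref{triv0}(3) for all the $g$.
\end{proof}

\begin{corollary}\label{preordab}
A regular epimorphism $f\colon G\to H$ is central relative to $\POA$ if and only if $\Ker(f)\subseteq Z(G)$ and, for all $a,b\in P_G$, $g\in G$ and $k\in\Ker(f)$,
\begin{equation}\label{conj}
a+b+k\in P_G\ \Longrightarrow\ a+(g+b-g)+k\in P_G .
\end{equation}
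\end{corollary}

\begin{proof}
Here $L(f)=[\Ker(f),G]$, and \eqref{conj} is the instance $u=x_1+x_2$, $v=x_1+y+x_2-y$ of condition (b).

Conversely, assume that $\Ker(f)$ is central and that \eqref{conj} holds. Consider a positive element $b_1+\dots+b_r+k$ with $b_i\in P_G$ and $k\in\Ker(f)$. Cyclic permutations of the $b_i$ are conjugations, so they preserve positivity. By \eqref{conj}, positivity is then preserved when any one $b_i$ is replaced with a conjugate. It is also preserved when two adjacent terms are exchanged, because $b+c=(b+c-b)+b$. Now two positive elements of a free object with the same image in the abelianization are sums of conjugates of the same positive generators, with the same multiplicities. Condition (b) follows.
\end{proof}

\begin{remark}
For $\POA$ this gives a small example of a central extension that is not normal. Let $G$ be the integral Heisenberg group, let $z$ generate $Z(G)=[G,G]$, and take $P_G=\N z$. The abelianization $f\colon G\to(\Z^2,0)$ satisfies \eqref{conj}, since the cone is central. By \cite[Theorem 2.9]{GM}, normality would require $a-b+c\ge0$ for all positive $a,b,c$ with $a-b\in[G,G]$ and $f(b)=f(c)$. This fails for $(a,b,c)=(0,z,0)$.
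\end{remark}

\end{document}
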